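# The quiver of the full transformation monoid and its higher extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quiver of the complex algebra of the full transformation monoid $T_n$ for every $n$, answering a question of Putcha and Steinberg. Over an arbitrary field we express the quiver in terms of symmetric groups. In characteristic zero we also compute, for each $j$, the groups $\operatorname{Ext}^j$ between simple modules, apart from a finite set of pairs independent of $n$. The main ingredient is a stable decomposition of the homology of free Lie algebras with adjoint tensor coefficients, in every relative degree.

## 1. Results

Let $T_n$ be the monoid of all maps $[n]\to[n]$, and let $k$ be a field. For $1\le t\le n$, a $kS_t$-module $E$ gives a $kT_n$-module
$$\Delta(E)=k\operatorname{Inj}([t],[n])\otimes_{kS_t}E .$$
For Specht modules these are the modules $\mathcal R(n)^\lambda$ of Maliakas and Stergiopoulou [MS]. If $E$ is simple, then $\Delta(E)$ has a unique simple quotient $L(E)$, and every simple module arises exactly once in this way. Write $L(\lambda)=L(S^\lambda)$ in characteristic zero, and write $\epsilon_t$ for the sign module. The *quiver* has $\dim\operatorname{Ext}^1(L(D),L(E))$ arrows from $D$ to $E$.

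### Previous work

Putcha computed the characters of $\mathbb CT_n$ and its quiver for $n\le4$ [Pu]. Ringel found the relations for $n=4$ [Ri]. Steinberg proved that the quiver is acyclic and that the global dimension is $n-1$, and recorded the general quiver as an open question [St]. He also showed that $\operatorname{Ext}^j(L(1^s),L(\mu))$ is $\mathbb C$ for $\mu=(1^{s+j})$ and zero otherwise. Stein found the quiver for partial transformations [Sn]. In the language of functors on finite sets, Powell determined the projectives and their composition factors [P1], and Li described the simple modules in all characteristics [Li].

Let $\mathfrak g$ be the free Lie algebra on $V$. Over $\mathbb Q$, decomposing $H_*(\mathfrak g;\mathfrak g^{\otimes t})$ amounts to finding the composition factors of the bead representations of Turchin and Willwacher [TW, GH, P3]. The part of degree $t+d$ in $V$ is said to have *relative degree* $d$. Gadish and Hainaut computed the symmetric and alternating parts, and all cases with $t+d\le10$ [GH]. Some further families appear in [PV, P4]. Powell proved the Gadish–Hainaut conjecture for $d=2$ [P3]. I know of no solution for any $d\ge3$.

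### The quiver

**Theorem A.** The vertices of the quiver of $\mathbb CT_n$ are the partitions of $1,\dots,n$. Its arrows are exactly the following.

1. One arrow $(1^t)\to(1^{t+1})$ for $1\le t<n$.
2. One arrow $(t+2)\to(t)$ for $2\le t\le n-2$.
3. One arrow $\lambda\to\mu$ if $|\lambda|=|\mu|+1$ and $\lambda\setminus\mu$ consists of two boxes in different columns.
4. Exactly $r-1$ arrows $\lambda\to\mu$ if $\lambda$ is not a column and is obtained from $\mu$ by adding a box in column $c$. Here $r$ is the number of distinct part sizes of $\mu$ other than $c$.

For arbitrary fields we need two definitions. For a $t$-element set $X$, put $E(X)=k\operatorname{Bij}([t],X)\otimes_{kS_t}E$. Write $S/ab$ for the set obtained from $S$ by identifying $a$ and $b$. With $S=[t+1]$, define the $kS_{t+1}$-module
$$A(E)=\operatorname{coker}\Big(\bigoplus_{c\in S}E(S\setminus c)\longrightarrow\bigoplus_{\{a,b\}\subset S}E(S/ab)\Big).$$
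A component of this map is induced by the bijection $S\setminus c\to S/ab$ if $c\in\{a,b\}$, and is zero otherwise.

Call a simple module $E$ *special* if either $\operatorname{char}k\ne2$, $t\ge2$ and $E$ is trivial, or $\operatorname{char}k=2$, $t\ge3$ is odd and $E=S^{(t-1,1)}$.

**Theorem B.** Let $k$ be any field. Let $D$ and $E$ be simple modules for $kS_s$ and $kS_t$, with $1\le s,t\le n$. Then $\operatorname{Ext}^1_{kT_n}(L(D),L(E))$ is:

- $k$, if $s=t-1$ and both modules are sign modules;
- $\operatorname{Ext}^1_{kS_t}(D,E)$, if $s=t$, except that it is zero when $D=\epsilon_s$ and $s<n$;
- $\operatorname{Hom}_{kS_s}(D,A(E))$, if $s=t+1$, except that it is zero when $\operatorname{char}k=2$, $D$ is trivial, $E$ is special and $s<n$;
- $k$, if $s=t+2$, $D$ is trivial and $E$ is special;
- zero in all other cases.

### Higher extensions

Now work in characteristic zero. Let $z(\lambda,\mu)$ be the multiplicity of the Schur functor $\mathbb S_\lambda V$ in $H_1(\mathfrak g;\mathbb S_\mu\mathfrak g)$.

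**Theorem C.** Let $\mu\vdash t$ and $\lambda\vdash t+d$, with $t,d\ge1$.

(a) If $\lambda_1>2d$, then $z(\lambda,\mu)=0$ unless $\mu=(t)$.

(b) If $\lambda'_1>2d$, then $z(\lambda,\mu)=0$ unless $\mu$ is a hook $(i+1,1^{t-i-1})$. For this hook, $z(\lambda,\mu)=z(\lambda,(1^{t+i}))$.

One of the two hypotheses always holds when $t+d>4d^2$. Rows and columns $\mu$ are known, and $H_0$ follows from the Euler characteristic. Thus Theorem C gives the whole decomposition in that range.

Let $\mathrm{Lie}$ be the character of $\mathfrak g$, as a symmetric function, and put
$$\chi(\lambda,\mu)=\big\langle s_{\lambda'},\,(1-p_1)\,s_{\mu'}[\mathrm{Lie}]\big\rangle .$$

**Theorem D.** Let $\lambda\vdash s$ and $\mu\vdash t$, with $1\le s,t\le n$ and $\lambda$ not a column. Put $d=s-t$ and $x_j=\dim\operatorname{Ext}^j_{\mathbb CT_n}(L(\lambda),L(\mu))$.

1. We have $x_j=0$ unless $j\in\{d-1,d\}$.
2. If $\mu$ is a column, then $x_{d-1}=0$ and $x_d=\sum_{u\ge t}\chi(\lambda,(1^u))$.
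3. If $\mu$ is not a column, then $x_{d-1}=z(\lambda',\mu')$ and $x_d=\chi(\lambda,\mu)+x_{d-1}$.
4. If moreover $d\ge1$ and $\lambda$ does not fit in a $2d\times2d$ square, then
$$x_{d-1}=\begin{cases}\sum_{l\ge1}\chi(\lambda,(t+i+2l))&\text{if }\mu=(t-i,1^i),\\0&\text{if $\mu$ is not a hook.}\end{cases}$$

By [GH], the sum in (4) is the multiplicity of $S^\lambda$ in $H^{d-i-2}(\mathcal M_{0,s})$. Together with Steinberg's result for columns, Theorem D gives $\operatorname{Ext}^j$ whenever $|\lambda|>4(j+1)^2$.

Section 7 completes the case $j=2$ using a published computer calculation. Theorems A–D use no such calculation. For $d\ge4$, I do not determine the finitely many pairs excluded from (4).

Proposition 2 below is a form of the Koszul duality in [P2]; see also [FA]. In characteristic zero, Lemma 3(2) is part of Powell's theorem [P3]. We give a short proof valid over every field.

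## 2. Extensions as Lie algebra homology

In Sections 2–4, $k$ is arbitrary. Every nonempty set of size at most $n$ is a retract of $[n]$. So evaluation at $[n]$ identifies functors from these sets to vector spaces with $kT_n$-modules. As a functor,
$$\Delta(E)(X)=\bigoplus_{Y\subset X,\ |Y|=t}E(Y),$$
and a map kills $E(Y)$ unless it is injective on $Y$. For $s\le n$, put $\Delta_s=\Delta(kS_s)$ and define the $kS_s$-modules
$$h_s^j(F)=\operatorname{Ext}^j(\Delta_s,F).$$

The enveloping algebra of $\mathfrak g$ is the tensor algebra $T(V)$. Hence, for any $\mathfrak g$-module $M$,
$$H_1(\mathfrak g;M)=\ker(V\otimes M\to M),\qquad H_i(\mathfrak g;M)=0\quad(i\ge2).\tag{1}$$

Let $V$ have basis $S=[s]$. A subscript $B\subset S$ denotes the part multilinear in exactly the letters of $B$. The Chevalley–Eilenberg complex decomposes as $(\Lambda\mathfrak g)_S=\bigoplus_\pi C_\pi$, over the set partitions $\pi$ of $S$. Here $C_\pi$ is spanned by wedges of Lie monomials, one on each block. The differential has components $\partial_{\pi\pi'}$, where $\pi'$ merges two blocks of $\pi$. We regard $\pi$ as the set of its blocks.

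**Lemma 1.** The modules $h_s^*(F)$ are the cohomology of the complex
$$K^j(F)=\epsilon_s\otimes\bigoplus_{|\pi|=s-j}C_\pi\otimes F(\pi),$$
with differential $\sum\partial_{\pi\pi'}\otimes F(\pi\to\pi')$.

*Proof.* The functors $P_\pi=k\operatorname{Map}(\pi,-)$ are projective, and $K(F)=\operatorname{Hom}(P,F)$ for the complex $P=\epsilon_s\otimes\bigoplus_\pi C_\pi^*\otimes P_\pi$.

The complex $P(X)$ splits according to the composite map $f:S\to\pi\to X$. The summand for $f$ is dual to $\bigotimes_B(\Lambda\mathfrak g)_B$, where $B$ runs over the nonempty fibres of $f$. Since $H_*(\mathfrak g;k)=k\oplus V$, this summand is acyclic unless $f$ is injective. For injective $f$ it is $k$ in degree zero. Thus $P$ resolves $\Delta_s$. The resolution is equivariant because $C_\pi=\epsilon_s$ for the partition into singletons. ∎

The first differential is the natural map $F(S)\to\bigoplus_{\{a,b\}}F(S/ab)$. In particular, $h^1_{t+1}(\Delta(E))=A(E)$.

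**Proposition 2.** For a $kS_t$-module $E$, put $M_E=\mathfrak g^{\otimes t}\otimes_{kS_t}(E\otimes\epsilon_t)$. Then
$$h_s^j(\Delta(E))\cong\epsilon_s\otimes H_{s-t-j}(\mathfrak g;M_E)_S .$$
This vanishes unless $j\in\{s-t-1,s-t\}$.

*Proof.* A summand of $K(\Delta(E))$ is indexed by a partition with $t$ marked blocks. Let $b_1,\dots,b_t$ be Lie monomials on the marked blocks, ordered by a bijection $\beta$. Let $l_1,\dots,l_p$ be Lie monomials on the other blocks. The rule
$$(l_1\wedge\dots\wedge l_p\wedge b_1\wedge\dots\wedge b_t)\otimes(\beta\otimes e)\longmapsto(l_1\wedge\dots\wedge l_p)\otimes(b_1\otimes\dots\otimes b_t\otimes e)$$
identifies $K^{s-t-p}$ with $\epsilon_s\otimes(\Lambda^p\mathfrak g\otimes M_E)_S$. Merging two marked blocks acts as zero. The other merges give the Chevalley–Eilenberg differential with coefficients in $M_E$. The vanishing follows from (1). ∎

## 3. Relative degrees one and two

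**Lemma 3.**

1. For any $E$, we have $h^0_{t+1}(\Delta(E))\cong\epsilon_{t+1}\otimes\operatorname{Hom}_{S_t}(\epsilon_t,E)$.
2. Let $E\ne\epsilon_t$ be simple. Then $h^1_{t+2}(\Delta(E))$ is the trivial module $k$ if $E$ is special, and zero otherwise.

*Proof.* (1) An element of $K^0$ has components in the spaces $E(S\setminus c)$. An ordering $f$ of $S\setminus c$ identifies the component with a vector $\zeta(c;f)\in E$, equivariantly in $f$. The cocycle condition says that $\zeta(c;f)$ changes sign when $c$ is exchanged with an entry of $f$. These exchanges generate $S_{t+1}$, so $\zeta(c;f)=\operatorname{sgn}(c,f)\,w$ for a fixed $w$. Equivariance says that $S_t$ acts on $w$ by the sign.

(2) Here $t\ge2$. By Proposition 2 we must find the cycles in $(V\otimes M_E)_S$, where $|S|=t+2$. An element of this space is a sum of terms
$$c\otimes\big([a,b]\otimes f_2\otimes\dots\otimes f_t\otimes\zeta(c,a,b;f)\big),$$
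one for each choice of $c$ and $\{a,b\}$. The coefficient is antisymmetric in $a,b$ and equivariant in the ordering $f$.

The only relation among $[c,[a,b]]$ and its two cyclic shifts is the Jacobi identity. So the terms of the boundary containing a triple bracket vanish exactly when $\zeta$ is cyclically invariant in $c,a,b$. Equivalently,
$$\zeta(c,a,b;f)=\operatorname{sgn}(c,a,b,f)\,w_f,$$
where $w_f\in E$ depends only on $f$. From now on permutations act on $E$ without the sign twist. Then $w_{f\sigma}=\sigma w_f$ for each transposition $\sigma$ of the slots $2,\dots,t$.

Put $\alpha=(1\,2)$. The remaining terms of the boundary have the form $[a,b]\otimes[c,e]\otimes g$, where $g$ is a sequence of $t-2$ letters. They vanish exactly when
$$w_{c,g}+w_{e,g}=\alpha(w_{a,g}+w_{b,g})\tag{2}$$
for every ordering $a,b,c,e$ of the letters outside $g$. Exchange $b$ and $c$ in (2) and subtract. This shows that $C_g=(1+\alpha)w_{a,g}$ is independent of $a$. Then (2) gives $\sum_aw_{a,g}=2C_g$.

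Suppose $t\ge3$, and fix the letters in slots $4,\dots,t$. Five letters remain. Abbreviate the coefficients to $w_{ij}$ and $C_j$. Put $\beta=(1\,3)$, $\gamma=(2\,3)$ and $R_i=\gamma C_i$. Then
$$\alpha w_{ij}=C_j-w_{ij},\qquad\beta w_{ij}=R_i-w_{ij},\qquad\gamma w_{ij}=w_{ji}.$$
Since $2R_i=\sum_{l\ne i}w_{il}$, we also have $2\alpha R_i=\sum_{l\ne i}C_l-2R_i$. Applying $\alpha\beta=\gamma\alpha$ to $w_{ij}$ gives $w_{ij}+w_{ji}=R_j+C_j-\alpha R_i$. Hence
$$2(w_{ij}+w_{ji})=2R_i+2R_j+2C_j+C_i-\sum_lC_l .$$
Exchanging $i$ and $j$ and subtracting gives $C_i=C_j$, in every characteristic.

The same argument applies to any slot $q\ge3$ in place of slot $3$. Thus, for all $t\ge2$, the vector $(1+\alpha)w_f$ is unchanged when one entry of $f$ is replaced by an unused letter. Such moves connect all sequences, so this vector is independent of $f$.

By equivariance, the same holds with any transposition $(1\,q)$ in place of $\alpha$. So $S_t$ acts on every difference $w_f-w_{f'}$ by the sign. Since $E$ has no sign submodule, $w_f=w$ is constant.

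The cycle conditions now say exactly that $w$ is fixed by the stabilizer $S_{t-1}$ of slot $1$, and that $2w=2\alpha w$. If $\operatorname{char}k\ne2$, this says $w\in E^{S_t}$.

If $\operatorname{char}k=2$, the solution space is $\operatorname{Hom}_{S_t}(k^t,E)$. The only proper nonzero submodules of $k^t$ are the constant vectors and the vectors of sum zero. So $k^t$ has a nontrivial simple quotient only for odd $t$, and then $k^t=k\oplus S^{(t-1,1)}$.

In either case $S_{t+2}$ acts on the cycle by the sign, hence trivially on $h^1_{t+2}$. ∎

Put $\Lambda_t=\Delta(\epsilon_t)$. This is the functor $X\mapsto\Lambda^t(kX)$. Let $\Omega_t$ be the image of the simplicial boundary $\Lambda_t\to\Lambda_{t-1}$, where $\Lambda_0=k$. A simplex is acyclic, so there are exact sequences
$$0\to\Omega_{t+1}\to\Lambda_t\to\Omega_t\to0.\tag{3}$$
The functor $\Omega_1$ is constant, and $\Omega_t$ vanishes on sets of size less than $t$. In particular $\Omega_{n+1}=0$.

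**Lemma 4.** We have $h_s^j(\Omega_t)=0$ for $j\ne s-t$. Moreover,
$$h_s^{s-t}(\Omega_t)\cong h_s^{s-t}(\Lambda_t),\qquad h_s^{s-t-1}(\Omega_{t+1})\cong h_s^{s-t-1}(\Lambda_t).$$

*Proof.* For $j>s-t$ we have $K^j(\Omega_t)=0$. The complex $K(\Omega_1)=\epsilon_s\otimes(\Lambda\mathfrak g)_S$ is acyclic for $s\ge2$, which settles $t=1$. For $j<s-t-1$, both outer terms of
$$h_s^{j-1}(\Omega_t)\to h_s^j(\Omega_{t+1})\to h_s^j(\Lambda_t)$$
vanish, by induction and Proposition 2. The long exact sequence of (3) now gives the two isomorphisms. ∎

This recovers the known description of the simple modules [Pu, Li]:
$$L(E)=\Delta(E)\quad(E\ne\epsilon_t),\qquad L(\epsilon_t)=\Omega_t.$$
Indeed, each listed functor $F$ has $h_s^0(F)=0$ for $s\ne t$, and is generated by $F([t])=E$. The first nonzero value of a subfunctor lies in some $h_s^0(F)$. So every nonzero subfunctor contains $E$ and equals $F$.

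## 4. Proofs of Theorems A and B

Put $F=L(E)$. The functor $\Delta$ is exact and left adjoint to $h_s^0$. Hence there is a spectral sequence
$$\operatorname{Ext}^i_{S_s}(D,h_s^j(F))\Rightarrow\operatorname{Ext}^{i+j}(\Delta(D),F).$$
It gives
$$\operatorname{Ext}^1(\Delta(D),F)=\begin{cases}0&s<t,\\ \operatorname{Ext}^1_{S_t}(D,E)&s=t,\\ \operatorname{Hom}_{S_s}(D,h_s^1(F))&s>t.\end{cases}\tag{4}$$
By Sections 2 and 3, $h^1_{t+1}(F)=A(E)$. Also $h^1_{t+2}(F)$ is $k$ or $0$ according as $E$ is special or not, and $h_s^1(F)=0$ for $s>t+2$. This proves Theorem B whenever $L(D)=\Delta(D)$.

It remains to treat $D=\epsilon_s$ with $s<n$. Since $\operatorname{Hom}(\Omega_s,F)=\operatorname{Hom}(\Lambda_s,F)$, sequence (3) gives
$$0\to\operatorname{Hom}(\Omega_{s+1},F)\to\operatorname{Ext}^1(\Omega_s,F)\to\operatorname{Ext}^1(\Lambda_s,F)\to\operatorname{Ext}^1(\Omega_{s+1},F).\tag{5}$$
With (4), this settles $s<t$.

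For $s\ge t$ the first term of (5) vanishes. By the same sequence for $s+1$, the last term embeds in $\operatorname{Ext}^1(\Lambda_{s+1},F)$. By (4), that group is zero except possibly in two cases. We show that $\operatorname{Ext}^1(\Omega_s,F)=0$ in both. Consider an extension $0\to F\to G\to\Omega_s\to0$.

**Case 1: $s=t$.** Put $M=G([t])$. There is a surjection $\Delta(M)\to G$ whose kernel $N$ vanishes on $[t]$. So $N([t+1])\subset h^0_{t+1}(\Delta(M))$. By (3), $\dim N([t+1])$ is the composition multiplicity $[M:\epsilon_t]$. Lemma 3(1) gives
$$\dim\operatorname{Hom}(\epsilon_t,M)\ge[M:\epsilon_t].$$
Hence $M\to\epsilon_t$ splits, and $\Lambda_t\to\Omega_t$ lifts to $G$. By (5), the extension splits.

**Case 2: $s=t+1$, $\operatorname{char}k=2$ and $E$ is special.** Here $k^t=k\oplus E$. Shapiro's lemma gives
$$H^1(S_t,k)\oplus H^1(S_t,E)=H^1(S_{t-1},k),$$
so $H^1(S_t,E)=0$. The map defining $A(E)$ is injective by Lemma 3(1). Taking invariants shows that $A(E)^{S_{t+1}}\cong E^{S_{t-1}}$ is one-dimensional. It is spanned by the class of the invariant family $(w_{ab})$, where $w_{ab}\in E(S/ab)$ is fixed by the stabilizer of the merged point.

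Suppose the extension does not split. By (4) and (5), some generator of $\Omega_{t+1}([t+1])$ has a lift $g\in G([t+1])$ whose image in $K^1$ is $(w_{ab})$. The injectivity just noted shows that $g$ is $S_{t+1}$-invariant. So it defines $g_Y\in G(Y)$ for every set $Y$ of size $t+1$.

Now take $S=[t+2]$ and $u=\sum_cg_{S\setminus c}\in G(S)$. By (3), $u$ maps to zero in $\Omega_{t+1}(S)$, so $u\in F(S)$. In the image of $u$ in $F(S/ab)$, the terms $c=a$ and $c=b$ cancel. Every other $c$ contributes $w_{ab}\in E((S\setminus c)/ab)$. So the coboundary of $u$ is the cycle found in Lemma 3(2). That cycle has nonzero class, a contradiction.

This proves Theorem B. ∎

In characteristic zero, Lemma 3(1) shows that $A(S^\mu)$ has character
$$s_{(2)}\,s_{\mu/(1)}-s_{(1)}\,s_\mu+\delta_{\mu,(1^t)}\,s_{(1^{t+1})}.$$
The coefficient of a column is zero. For other $\lambda$, Pieri's rule counts the partitions $\nu\subset\mu$ of size $t-1$ for which $\lambda/\nu$ is a horizontal strip, and subtracts one if $\mu\subset\lambda$.

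If $\mu\not\subset\lambda$, then $\nu$ must be $\lambda\cap\mu$, which gives item 3. If $\mu\subset\lambda$, we may remove any corner of $\mu$ outside the column of the added box, which gives item 4. Items 1 and 2 are the other nonzero cases of Theorem B. This proves Theorem A. ∎

## 5. Proof of Theorem C

Work over $k=\mathbb Q$. All our constructions are sums of Schur functors of $V$, so we may evaluate them on super vector spaces, with the usual sign rule. Take $V=kx\oplus V'$, where $V'$ is even of sufficiently large finite dimension. Call the degree in $V'$ the *height*, and let $\mathfrak g_0$ be the part of $\mathfrak g$ of height zero. We treat (a) and (b) together, with this notation.

| | case (a) | case (b) |
|---|---|---|
| parity of $x$ | even | odd |
| $\Gamma^m$ | $\operatorname{Sym}^m$ | $\Lambda^m$ |
| $a(\lambda)$ | $\lambda_1$ | $\lambda'_1$ |
| $\mathfrak g_0$ | $kx$ | $kx\oplus ky$, with $y=[x,x]$ |
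| $c$ | $x$ | $y$ |
| $I$ | $\{1\}$ | $\{1,2\}$ |

In both cases $x^m\ne0$ in $\Gamma^m\mathfrak g$. The least height occurring in $\mathbb S_\lambda V$ is $|\lambda|-a(\lambda)$. We call a tensor *$\Gamma$-symmetric* if it is symmetric in case (a), or alternating in case (b).

Let $\bar{\mathfrak g}=V'\oplus[\mathfrak g,\mathfrak g]$, an ideal complementary to $kx$. Fix $r\ge0$, and let $N\subset\mathfrak g^{\otimes r}$ be the submodule of positive height.

**Lemma 5.** The element $c$ acts injectively on $N$. Also $\ker(\operatorname{ad}x)=kc$ and $[c,\mathfrak g]\subset[x,\mathfrak g]$.

*Proof.* Embed $\mathfrak g$ in $T(V)$. Recording the exponents of $x$ identifies the part of $T(V)$ of height $h$ with $V'^{\otimes h}\otimes k[X_0,\dots,X_h]$. There $\operatorname{ad}c$ is multiplication by $X_0-X_h$ in case (a), and by $2(X_0^2-X_h^2)$ in case (b).

On a tensor product of such pieces, $c$ acts by a sum of these polynomials in disjoint variables. The sum is nonzero if some height is positive, which proves injectivity. The other claims follow by inspecting $\mathfrak g_0$ and using $\operatorname{ad}y=2(\operatorname{ad}x)^2$. ∎

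**Lemma 6.** $H_1(\mathfrak g;\Gamma^m\mathfrak g\otimes N)$ vanishes in heights less than $m$.

*Proof.* Identify $\Gamma^m\mathfrak g$ with $\bigoplus_{i\le m}\Gamma^i\bar{\mathfrak g}$, sending $\omega\in\Gamma^i\bar{\mathfrak g}$ to $x^{m-i}\omega/(m-i)!$. The space $\Gamma^i\bar{\mathfrak g}$ lies in heights at least $i-1$, since its only possible factor of height zero is $y$, and $y\wedge y=0$. So in heights less than $m$ the condition $i\le m$ is automatic, and the Chevalley–Eilenberg complex is
$$\bigoplus_{p,i\ge0}\Lambda^p\mathfrak g\otimes\Gamma^i\bar{\mathfrak g}\otimes N.$$

Filter by $p+i$. The filtration is finite in each degree in $V$. The differential is $\partial_0+\partial_1$, where $\partial_0$ comes from the action on the factors $x$ and preserves $p+i$, while $\partial_1$ lowers $p+i$ by one.

The map $\partial_0$ is the Koszul differential of the linear map $\mathfrak g\to\bar{\mathfrak g}$, $l\mapsto[l,x]$. The Koszul complex of an isomorphism has homology $k$. Splitting off the kernel and cokernel, and using Lemma 5, we find that the homology of $\partial_0$ is
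$$(k\oplus kc)\otimes Q\otimes N,\qquad Q=\Gamma^\bullet(\bar{\mathfrak g}/[x,\mathfrak g]),$$
with $kc$ in homological degree one.

The map induced by $\partial_1$ is, up to sign, the action of $c$ on $Q\otimes N$. By Lemma 5, $c$ acts as zero on $Q$ and injectively on $N$. So nothing survives in homological degree one. ∎

For $\kappa\in I^r$, comultiplication gives a map
$$\Gamma^{m+|\kappa|}\mathfrak g\to\Gamma^m\mathfrak g\otimes\Gamma^{\kappa_1}\mathfrak g\otimes\dots\otimes\Gamma^{\kappa_r}\mathfrak g.$$
Apply the bracket to each factor with $\kappa_j=2$, and sum over $\kappa$. This gives a map of $\mathfrak g$-modules, natural in $V$:
$$\Phi:\bigoplus_{\kappa\in I^r}\Gamma^{m+|\kappa|}\mathfrak g\longrightarrow\Gamma^m\mathfrak g\otimes\mathfrak g^{\otimes r}.$$

**Proposition 7.** In heights less than $m$, the map $\Phi$ induces an isomorphism on $H_1$.

*Proof.* Compose $\Phi$ with the projection to $\Gamma^m\mathfrak g\otimes\mathfrak g_0^{\otimes r}$. In these heights, the source is spanned by elements $x^{m+|\kappa|-i}\omega$ with $\omega\in\Gamma^i\bar{\mathfrak g}$ and $i\le m$. Put $v_1=x$ and $v_2=y$. Such an element maps to a nonzero multiple of
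$$x^{m-i}\omega\otimes v_{\kappa_1}\otimes\dots\otimes v_{\kappa_r},$$
plus terms with smaller $i$. So the composite is bijective by triangularity.

Hence, in these heights, $\Phi$ is injective and its image is a complement to the submodule $\Gamma^m\mathfrak g\otimes N$. Homology in these heights depends only on the module in these heights. Now apply Lemma 6. ∎

**Proposition 8.** The conclusions of Theorem C hold whenever $|\lambda|-a(\lambda)<a(\mu)$.

*Proof.* Put $m=a(\mu)$. Extend $z(\lambda,-)$ linearly to symmetric functions. Let $\gamma_j$ be the character of $\Gamma^j$, and define a linear functional on polynomials in $q$ by $\Theta(q^j)=z(\lambda,\gamma_j)$. For a graded superspace $W$, let $s_\nu(W)$ be the Hilbert series of $\mathbb S_\nu W$, and extend this notation linearly.

Write the source of $\Phi$ as $\bigoplus_j\Gamma^{m+j}\mathfrak g\otimes W_j$, where $W_j$ has basis $\{\kappa:|\kappa|=j\}$. Let $S_r$ permute this basis, with the sign $(-1)^{\kappa_i\kappa_{i+1}}$ for an adjacent transposition in case (b). Then $\Phi$ is $S_r$-equivariant, and $W_j$ is isomorphic to the degree $j$ part of $\mathfrak g_0^{\otimes r}$.

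Since $\mathbb S_\lambda V$ is nonzero in some height less than $m$, Proposition 7 gives an isomorphism on its multiplicity spaces. Taking $S_r$-isotypic parts, we obtain
$$z(\lambda,\gamma_{m'}f)=\Theta\big(q^{m'}f(\mathfrak g_0)\big)\tag{6}$$
for every $m'\ge m$ and every symmetric function $f$.

In case (b), let $\nu$ be $\mu$ with its first column removed. Expanding the dual Jacobi–Trudi determinant gives $s_\mu=\sum_l(-1)^l\gamma_{m+l}\,s_{\nu/(l)}$. By (6),
$$z(\lambda,\mu)=\Theta\Big(q^m\sum_l(-q)^ls_{\nu/(l)}(kx\oplus ky)\Big)=\Theta\big(q^ms_\nu(ky)\big).$$
The last equality uses $s_\rho(kx\oplus ky)=\sum_jq^js_{\rho/(1^j)}(ky)$ and the identity $\sum_{l+j=p}(-1)^ls_{(l)}s_{(1^j)}=0$ for $p>0$.

Now $s_\nu(ky)$ is $q^{2i}$ if $\nu=(i)$, and zero if $\nu$ has more than one row. In the first case $m+2i=t+i$, as required.

In case (a), let $\nu$ be $\mu$ with its first row removed. The same calculation with $s_\mu=\sum_l(-1)^l\gamma_{m+l}\,s_{\nu/(1^l)}$ gives $\Theta(q^ms_\nu(0))$. This vanishes unless $\nu$ is empty. ∎

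It remains to rule out small values of $a(\mu)$.

**Lemma 9.** If $a(\lambda)>2d$ and $z(\lambda,\mu)\ne0$, then $a(\mu)\ge t-d+1$.

*Proof.* Choose a multihomogeneous basis of $\mathfrak g$ containing $x$ and a basis of $V'$. Call its elements of degree one *letters*. There is a nonzero cycle $\zeta\in V\otimes\mathfrak g^{\otimes t}$ which is $\mu$-isotypic for $S_t$, has degree $a(\lambda)$ in $x$, and is multilinear in $t+d-a(\lambda)$ other letters.

Write $\zeta=\sum_B\zeta_B$, where $B\subset[t]$ is the set of slots not occupied by letters. Counting degrees gives $|B|\le d-1$. The factor $V$ and the slots in $B$ have total degree $d+|B|\le2d-1$. We claim that $\zeta_B$ is $\Gamma$-symmetric in the slots outside $B$.

Fix basis elements in the factor $V$ and in the slots of $B$. What remains of $\zeta_B$ is a linear combination of arrangements of $m$ copies of $x$ and some distinct other letters. Here $m\ge a(\lambda)-2d+1\ge2$. Choose signs on these arrangements so that their sum is $\Gamma$-symmetric. Let $\phi(b)\in\mathbb Q$ be the coefficient of the signed arrangement $b$. We must show that $\phi$ is constant.

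Let $J$ be the set of slots where $b$ has the letter $x$, and let $p\notin B\cup J$. To each slot outside $B\cup J\cup\{p\}$, apply the coordinate functional of the letter that $b$ has there. These functionals are $\mathfrak g$-module maps $\mathfrak g\to k$. Then project the slots in $J$ onto $\Gamma^m\mathfrak g$. Applied to $\zeta$, these operations give a cycle
$$\zeta'\in V\otimes\Gamma^m\mathfrak g\otimes\mathfrak g^{\otimes(|B|+1)}$$
of height at most $m+2d-a(\lambda)<m$. By Proposition 7, $\zeta'$ lies in the image of $1\otimes\Phi$.

Consider the component of $\zeta'$ with letters in all slots of $J\cup\{p\}$. Only summands of $\Phi$ with $\kappa_p=1$ contribute to it, so it is $\Gamma$-symmetric in $J\cup\{p\}$. In terms of coefficients, this says
$$\phi(b)=\frac1m\sum_{j\in J}\phi\big((j\,p)b\big).$$
So if $\phi$ attains its maximum at $b$, it does so at every arrangement obtained by exchanging an $x$ with another letter. These exchanges connect all arrangements. Hence $\phi$ is constant, proving the claim.

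Choose $B$ with $\zeta_B\ne0$. The $\Gamma$-symmetrizer on the slots outside $B$ does not kill $\zeta$. So the restriction of $S^\mu$ to $S_{t-|B|}$ contains the trivial module in case (a), and the sign module in case (b). The branching rule gives $a(\mu)\ge t-|B|\ge t-d+1$. ∎

To finish the proof of Theorem C, assume $a(\lambda)>2d$. If $a(\mu)\ge t-d$, then $|\lambda|-a(\lambda)<a(\mu)$ and Proposition 8 applies.

Otherwise $z(\lambda,\mu)=0$ by Lemma 9. This agrees with the assertion in (b), because a hook with first column of length $t-i<t-d$ has $t+i>|\lambda|$, and so $z(\lambda,(1^{t+i}))=0$. ∎

## 6. Proof of Theorem D

The next lemma follows from the computation of the alternating part in [GH]. We include a direct proof.

**Lemma 10.** If $|\lambda|\ge3$ and $u\ge1$, then $z(\lambda',(1^u))=\sum_{l\ge1}\chi(\lambda,(u+2l))$.

*Proof.* Consider the double complex $\Lambda^p\mathfrak g\otimes\Lambda^u\mathfrak g$. Its first differential $\partial'$ computes $H_p(\mathfrak g;\Lambda^u\mathfrak g)$. Its second differential $\partial''$ is the Chevalley–Eilenberg differential of the second factor. Taking homology for $\partial''$ first and then for $\partial'$ gives $(k\oplus V)^{\otimes2}$. So the total complex is acyclic in degrees at least $3$ in $V$.

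The map $\partial''$ induces zero on $\partial'$-homology. To see this, pass to graded duals, and let $\theta,\eta$ be the two tautological $\mathfrak g$-valued one-forms. With a suitable sign convention, the dual differentials are the derivations
$$d'\theta=\tfrac12[\theta,\theta],\quad d'\eta=[\theta,\eta],\qquad d''\theta=0,\quad d''\eta=\tfrac12[\eta,\eta].$$
The derivation $h$ with $h\theta=\eta$ and $h\eta=0$ satisfies $hd'-d'h=2d''$.

By (1), the spectral sequence starting with $\partial'$ has only two rows. In degrees at least $3$ it therefore gives
$$H_0(\mathfrak g;\Lambda^{u+2}\mathfrak g)\cong H_1(\mathfrak g;\Lambda^u\mathfrak g).$$
The complex $V\otimes M\to M$ shows that $\chi(\lambda,\mu)$ is the multiplicity of $\mathbb S_{\lambda'}V$ in $H_0-H_1$ with coefficients $M=\mathbb S_{\mu'}\mathfrak g$. Hence
$$z(\lambda',(1^u))=\chi(\lambda,(u+2))+z(\lambda',(1^{u+2})),$$
and we iterate. ∎

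Now let $\lambda$ be as in Theorem D. Then $L(\lambda)=\Delta(S^\lambda)$, so $x_j$ is the multiplicity of $S^\lambda$ in $h_s^j(L(\mu))$. Proposition 2 and Lemma 4 give (1) and (3).

Lemma 4 also gives
$$\dim\operatorname{Ext}^d(L(\lambda),\Omega_t)=\chi(\lambda,(1^t))+\dim\operatorname{Ext}^{d-1}(L(\lambda),\Omega_{t+1}),$$
and (2) follows by iteration.

For (4), note that $t\ge2$. If $\lambda_1>2d$, apply Theorem C(b) to $(\lambda',\mu')$, followed by Lemma 10. If $\lambda'_1>2d$, then Theorem C(a) gives $z(\lambda',\mu')=0$. In this case $z(\lambda',(1^{t+i}))$ also vanishes, by Theorem C(a) if $i<d$ and for degree reasons if $i\ge d$. So the stated sum is zero by Lemma 10. ∎

## 7. The number of relations

Since the quiver of $\mathbb CT_n$ is acyclic, $\dim\operatorname{Ext}^2(L(\lambda),L(\mu))$ is the number of relations from $\lambda$ to $\mu$ in a minimal presentation. Theorems A and D, with [St], give this number unless neither partition is a column and $|\lambda|=|\mu|+3$.

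For that case we use the computer calculation in [GH, Table 1]; see [P3] for the translation to Lie homology. It says that, for $\lambda\vdash7$,
$$z(\lambda,(3,1))=z(\lambda,(2,2))=0,\qquad z(\lambda,(2,1,1))=\delta_{\lambda,(1^7)}.\tag{7}$$

**Theorem E.** Let $\lambda\vdash t+3\le n$ and $\mu\vdash t$. Suppose that neither is a column and that $\mu\ne(2,1)$. Then $\operatorname{Ext}^2_{\mathbb CT_n}(L(\lambda),L(\mu))$ is one-dimensional for
$$(\lambda,\mu)=((t+1,2),(t))\quad\text{and}\quad(\lambda,\mu)=((t+3),(t-1,1)),$$
and is zero otherwise.

*Proof.* If $\mu=(t)$, Lemma 10 gives the dimension as
$$\chi(\lambda,(t+2))=\langle s_\lambda,\ s_{(2)}s_{(t+1)}-s_{(1)}s_{(t+2)}\rangle=\delta_{\lambda,(t+1,2)}.$$

For the other cases we transpose both partitions and prove the following statement. *If $\mu\vdash t\ge4$ is neither a row nor a column and $\lambda\vdash t+3$, then $z(\lambda,\mu)$ is $1$ for $(\lambda,\mu)=((1^{t+3}),(2,1^{t-2}))$, and $0$ otherwise.*

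The case $t=4$ is (7). Let $t\ge5$ and use induction. If $\lambda'_1\ge t+2$, then Theorem C(b) and Lemma 10 give the statement. So assume $\lambda'_1<t+2$.

View a $\lambda$-isotypic cycle as an $S_t$-invariant element $\zeta\in V\otimes\mathfrak g^{\otimes t}\otimes S^\mu$. Write $\zeta=\sum\zeta_B$ as in Lemma 9, so that $|B|\le2$. Restrict $S^\mu$ to the stabilizer of a slot $p$. Let $U_p$ be the sum of those constituents $S^\nu$ for which $z(\rho,\nu)\ne0$ for some $\rho\subset\lambda$ of size $t+2$.

Projecting slot $p$ onto $\mathfrak g/[\mathfrak g,\mathfrak g]$ takes cycles to cycles. By Pieri's rule, the coefficients of $\zeta_B$ therefore lie in $U_p$ for every $p\notin B$. So it suffices to show that any three of the spaces $U_p$ intersect in zero.

No such $\rho$ is a column, since $\lambda'_1<t+2$. By induction, $U_p$ contains only trivial and sign constituents. Thus $U_p=0$ unless $\mu$ is $(t-1,1)$ or $(2,1^{t-2})$. In those two cases the $U_p$ are distinct lines. Hence $\zeta=0$. ∎

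The omitted case, $\mu=(2,1)$ and $|\lambda|=6$, lies in the range computed in [GH]. It shows that Theorem D(4) needs some restriction on $\lambda$. Indeed, the degree six part of $(1-p_1)s_{(2,1)}[\mathrm{Lie}]$ is
$$p_1s_{(3,1,1)}-s_{(2,2,2)}-s_{(1^6)}.$$
By Theorem D(3), $\operatorname{Ext}^2(L(3,3),L(2,1))\ne0$. Theorem A shows that there is no path of length two from $(3,3)$ to $(2,1)$. Consequently, $\mathbb CT_n$ is not Koszul for $n\ge6$.
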